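# A short proof of the spectral gap inequality for Gibbs measures under weak U-bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou Dagher, Qiu, Zegarlinski and Zhang showed that, at weak coupling, a weak U-bound and a weak single-site $q$-Poincaré inequality imply the global $q$-Poincaré inequality for a lattice Gibbs measure with spins in a nilpotent Lie group. We give a short proof under the same hypotheses, with an explicit constant. It uses no sweeping-out inequality and never differentiates a conditional expectation. Swapping one spin between two independent samples turns the hypotheses into one exponential moment bound, and a coupling argument does the rest.

## 1. The theorem

### Setting

Let $\mathbb G$ be a connected nilpotent Lie group with Haar measure $dz$. Let $\nabla$ be a sub-gradient formed by finitely many left-invariant vector fields. Write $i\sim j$ for nearest neighbours in $\mathbb Z^D$, and put $d=2D$.

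Let $\phi\in C(\mathbb G)$, $V\in C^1(\mathbb G\times\mathbb G)$ and $|\beta_{ij}|\le\beta$. The bond $\{i,j\}$ has energy $V_{ij}(x_i,x_j)=\beta_{ij}V(x_i,x_j)$. As usual, $V_{ij}(x_i,x_j)=V_{ji}(x_j,x_i)$. Section 6 shows that this convention costs no generality.

Let $\nu$ be a Gibbs measure on $\mathbb G^{\mathbb Z^D}$ for this potential. Given the other spins, $x_i$ has law
$$
E_i^x(dz)\ \propto\ \exp\Big(-\phi(z)-\sum_{j\sim i}V_{ij}(z,x_j)\Big)\,dz .
$$
We write $E_i$ for the corresponding conditional expectation, and $\nu_i$ for the law of $x_i$ under $\nu$.

Fix $q\in(1,2]$. Put $|\nabla f|^q=\sum_k|\nabla_kf|^q$, and let $W^{1,q}(\nu)$ be the space of $f\in L^q(\nu)$ with $\nu|\nabla f|^q<\infty$. The hypotheses of [1] are that, for all $f\in W^{1,q}(\nu)$ and all $i\sim j$,
$$
\nu\big(|f|^q\,|\nabla_jV(x_i,x_j)|^q\big)\le A\,\nu|f|^q+A\sum_kM_{ki}\,\nu|\nabla_kf|^q, \tag{A1}
$$
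$$
\nu|f-E_if|^q\le A\sum_kM_{ki}\,\nu|\nabla_kf|^q. \tag{A2}
$$
Here $M_{ki}\ge0$ and $m:=\sup_k\sum_iM_{ki}<\infty$.

The main theorem of [1] is its Theorem 3.1. It states that if $M$ is symmetric and $A=O(\beta^{-1/2})$, then $\nu|f-\nu f|^q\le C\,\nu|\nabla f|^q$ on $W^{1,q}(\nu)$ for all small $\beta$. We prove the following.

**Theorem 1.** *Put $a=\max(1,A,Am)^{1/q}$ and $\kappa=1-2^{1/q-1}>0$. There is $\delta_D>0$, depending only on $D$, such that if (A1) and (A2) hold and $\beta a^2\le\delta_D\kappa$, then*
$$
\nu|f-\nu f|^q\le32\sum_i\nu|f-E_if|^q\qquad\text{for all }f\in L^q(\nu), \tag{1}
$$
*and consequently*
$$
\nu|f-\nu f|^q\le32\,Am\;\nu|\nabla f|^q\qquad\text{for all }f\in W^{1,q}(\nu). \tag{2}
$$

If $A=O(\beta^{-1/2})$, then $\beta a^2=O(\beta^{1-1/q})\to0$. So Theorem 1 contains [1, Theorem 3.1].

### Previous work

U-bounds were introduced by Hebisch and Zegarlinski [2]. The only earlier proof of [1, Theorem 3.1] that I know is the original one. It follows the sweeping-out method [3], as do the related logarithmic Sobolev results [4, 5]. It has four stages:

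1. an iteration that bounds $\nabla_jE_if$;
2. a nested induction over cubes that extends this bound to $2^D$ sublattices;
3. a telescoping argument for a Poincaré inequality on each sublattice;
4. an induction showing that a full sweep contracts gradients.

The long-range error terms involving $M$ must be carried through the first three stages.

At the end, in [1, Lemma 3.4(4)], the limit of the sweeps is said to be constant because the gradients tend to zero. In infinite dimensions this needs a further argument, since the indicator of any tail event has zero gradient.

For $q=2$, Wu [6] proved an inequality of type (1) under Dobrushin's condition. That condition is uniform in the boundary spins, whereas (A1) and (A2) are averages over them.

### What is new

In the proof below, gradients occur only in one lemma about finitely many spins (Lemma 2) and in the last line. The matrix $M$ is summed once, in that last line. The only recursion is a pair of scalar inequalities.

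The proof also gives more: the gradient-free inequality (1) and an explicit constant in (2). Triviality of the tail is never assumed. It follows from (1), as does uniqueness.

The new step is Lemma 2. The remaining ideas are classical:

- Swapping spins between two samples is familiar from disagreement percolation [7].
- Testing a Poincaré inequality on exponentials is standard [8].
- The two-quantity recursion in Section 4 is a simple form of the argument of Dobrushin and Pechersky [9], as presented in [10].
- The passage from exponent $2$ to exponent $q$ is Matoušek's extrapolation [11].

All of these steps are proved here. We quote only textbook facts: maximal coupling, the spectral theorem, and the Efron–Stein inequality [12, Theorem 3.1]. The last says that $\operatorname{Var}f\le\sum_i\mathbb E|f-E_if|^2$ for every square-integrable function of independent variables, where $E_i$ integrates out the $i$-th variable. It extends to countably many variables by martingale convergence.

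### Constants

Put
$$
c=1+\log(8d),\qquad \theta=\frac1{16cd^3},\qquad s=\frac4{\theta^2},\qquad \delta_D=\frac1{120\,ds},\qquad \varepsilon=4d\beta a .
$$
Then $s\ge4d$, and the smallness assumption reads
$$
30\,a\varepsilon s\le\kappa. \tag{3}
$$
In particular $\varepsilon\le1/3$.

## 2. Swapping one spin

**Lemma 2.** *For all $i\sim j$,*
$$
\iint\exp\big(s\,|V_{ij}(x_i,x_j)-V_{ij}(y_i,x_j)|\big)\,\nu(dx)\,\nu(dy)\le8 .
$$

*Proof.* We work with pairs $(x,y)$ under $\nu\otimes\nu$, and $\|\cdot\|$ is the $L^q$ norm. All functions in this proof depend only on the spins $x_k,y_k$ with $k=i$ or $k\sim i$. We let $|\nabla F|^q$ be the sum of the $q$-th powers of the sub-gradients in these spins, and put
$$
[F]=\|F\|+\|\nabla F\|.
$$
Until Step 3, $F$ is Lipschitz and compactly supported in these spins, so all norms are finite.

Let $\sigma$ be the map that exchanges $x_i$ and $y_i$. Let $\Pi$ be the conditional expectation that integrates out $x_i$ and $y_i$. Put
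$$
g=V_{ij}(x_i,x_j)-V_{ij}(y_i,x_j),\qquad H=\sum_{k\sim i}\big(V_{ik}(x_i,x_k)+V_{ik}(y_i,y_k)\big).
$$
Let $\Gamma$ be the sum of $|\nabla v|$ over the $2d$ terms $v$ of $H$. Then
$$
g\circ\sigma=-g,\qquad |\nabla H|\le\Gamma,\qquad |\nabla g|\le\Gamma+\Gamma\circ\sigma .
$$

Apply (A1) and (A2) to one sample with the other frozen, and use $M_{ki}\le m$. Each term of $H$ has two sub-gradients, and $\Pi$ is the product of the contractions $E_i$ in $x$ and in $y$. Hence
$$
\|F\Gamma\|\le\varepsilon[F],\qquad \|F-\Pi F\|\le2a\|\nabla F\|. \tag{4}
$$

*Step 1: the swap barely changes gradients.* Define
$$
SF=e^{(H-H\circ\sigma)/q}\;F\circ\sigma ,
$$
which is again Lipschitz and compactly supported. The conditional density of $(x_i,y_i)$ is $e^{-H}$ times a $\sigma$-invariant function. Therefore $\Pi|SF|^q=\Pi|F|^q$, and $S$ is an isometry of $L^q$.

The product rule gives
$$
|\nabla SF|\le S|\nabla F|+|SF|\,\Gamma+S(|F|\Gamma).
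$$
So (4) yields $\|\nabla SF\|\le\|\nabla F\|+\varepsilon[SF]+\varepsilon[F]$. Add $\|SF\|=\|F\|$ and use $\varepsilon\le1/3$ to get $[SF]\le2[F]$. It follows that
$$
\|\nabla SF\|\le\|\nabla F\|+3\varepsilon[F]. \tag{5}
$$
Also $\|F\,(\Gamma\circ\sigma)\|=\|(SF)\,\Gamma\|\le2\varepsilon[F]$, so
$$
\|F\,\nabla g\|\le3\varepsilon[F]. \tag{6}
$$

*Step 2: if $F=0$ on $\{g\le0\}$, then*
$$
\kappa\|F\|\le2a\big(\|\nabla F\|+3\varepsilon[F]\big). \tag{7}
$$
The point is that $F$ and $SF$ live on disjoint sets, so they cannot both be nearly constant.

Indeed, $SF=0$ on $\{g\ge0\}$. With $t=\Pi\mathbf 1_{\{g>0\}}$, Hölder's inequality and concavity give
$$
|\Pi F|^q+|\Pi SF|^q\le\big(t^{q-1}+(1-t)^{q-1}\big)\,\Pi|F|^q\le2^{2-q}\,\Pi|F|^q .
$$
Integrating, we find $F'\in\{F,SF\}$ with $\|\Pi F'\|\le2^{1/q-1}\|F\|$. Since $\|F'\|=\|F\|$,
$$
\kappa\|F\|\le\|F'-\Pi F'\|\le2a\|\nabla F'\| .
$$
Now (5) gives (7).

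*Step 3: test on an exponential.* Inequalities (6) and (7) extend to bounded, locally Lipschitz $F$. To see this, apply them to $\chi_nF$, where $0\le\chi_n\uparrow1$ are compactly supported cutoffs with $\sup|\nabla\chi_n|\to0$. One can take $\chi_n=(1-r/n)_+$, where $r$ is the distance to the identity in a left-invariant Riemannian metric. In particular, $F=1$ in (6) shows that $\|\nabla g\|<\infty$.

Let $h=\exp\big(\frac sq\min(g_+,n)\big)$. Then $[h]<\infty$, and (6) gives
$$
\|\nabla h\|\le s\|h\nabla g\|\le3\varepsilon s[h].
$$
Apply (7) to $h-1$, noting that $[h-1]\le[h]$. This gives $\kappa\|h-1\|\le12a\varepsilon s[h]$. By (3),
$$
[h]\le1+\|h-1\|+\|\nabla h\|\le1+\frac{15a\varepsilon s}{\kappa}[h]\le1+\frac12[h].
$$
Thus $\|h\|\le2$. Letting $n\to\infty$, we get $(\nu\otimes\nu)(e^{sg_+})\le2^q\le4$. The same argument applies to $-g$, and adding the two bounds proves the lemma. ∎

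From here until the last line of Section 5, we use only Lemma 2 and the Gibbs property.

## 3. The single-site laws

The following weight measures how atypical a value $z$ is for the spin at $j$:
$$
w_j(z)=1+\max_{i\sim j}\ \log\int\exp\big(s\,|V_{ij}(y_i,y_j)-V_{ij}(y_i,z)|\big)\,\nu(dy)\ \ge1 .
$$
Lemma 2, applied at the site $j$, gives
$$
\nu_j(e^{w_j})\le8ed=e^c,\qquad\text{and hence}\qquad \nu_j(w_j)\le c. \tag{8}
$$

**Lemma 3.** *For every $i$ and $\nu$-almost every $x$, with $\bar w=\sum_{j\sim i}w_j(x_j)$,*
$$
d_{\rm TV}(E_i^x,\nu_i)\le\theta\bar w,\qquad E_i^x(w_i)\le c+\theta\bar w .
$$

*Proof.* By (8) we may assume $\bar w<\infty$. Put
$$
T(y)=\sum_{j\sim i}\big(V_{ij}(y_i,y_j)-V_{ij}(y_i,x_j)\big).
$$
Since $s\ge4d$, Hölder's inequality gives $\nu(e^{4|T|})\le e^{4\bar w/s}=e^{\theta^2\bar w}$.

Under the tilted measure $e^T\nu/\nu(e^T)$, the conditional law of $y_i$ is $E_i^x$, whatever the other spins of $y$ are. So $E_i^x$ has density $\rho=\nu(e^T\mid y_i)/\nu(e^T)$ with respect to $\nu_i$. By Jensen's inequality,
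$$
\nu_i(\rho^2)\le\nu(e^{2T})\,\nu(e^{-T})^2\le\nu(e^{4|T|})\le e^{\theta^2\bar w}.
$$
Both claims now follow from the Cauchy–Schwarz inequality. First,
$$
d_{\rm TV}(E_i^x,\nu_i)=\tfrac12\nu_i|\rho-1|\le\min\Big(1,\tfrac12\big(e^{\theta^2\bar w}-1\big)^{1/2}\Big)\le\theta\bar w^{1/2}\le\theta\bar w .
$$
Second, using Jensen's inequality and (8),
$$
E_i^x(w_i)\le2\log\nu_i(\rho\,e^{w_i/2})\le\log\nu_i(\rho^2)+\log\nu_i(e^{w_i})\le\theta\bar w+c. \qquad ∎
$$

## 4. Coupling

**Lemma 4.** *For all $f\in L^2(\nu)$, we have $\operatorname{Var}_\nu f\le8\sum_i\nu|f-E_if|^2$.*

*Proof.* Let $\Lambda_n$ be the set of sites whose coordinate sum has the parity of $n$. Given the spins outside $\Lambda_n$, the spins in $\Lambda_n$ are independent with laws $E_i^x$. Let $K_n$ be the conditional expectation that integrates them out.

Start from independent samples $X^0,Y^0$ of $\nu$. At step $n\ge1$, resample each pair $(X_i,Y_i)$ with $i\in\Lambda_n$, independently, from the maximal coupling of $E_i^{X^{n-1}}$ and $E_i^{Y^{n-1}}$. The two new spins then differ with probability equal to the total variation distance. Every $X^n$ and $Y^n$ has law $\nu$. Put
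$$
u_i^n=\mathbf 1_{\{X_i^n\ne Y_i^n\}},\qquad W_k^n=w_k(X_k^n)+w_k(Y_k^n),
$$
$$
\gamma_n=\sup_{i\in\Lambda_n}\mathbb E\,u_i^n,\qquad \lambda_n=\sup_{i,k\in\Lambda_n}\mathbb E\,u_i^nW_k^n .
$$
Then $\gamma_0\le1$, and $\lambda_0\le2c$ by (8).

Let $i,k\in\Lambda_{n+1}$ and put $U=\sum_{j\sim i}u_j^n$. If $U=0$, the two laws at $i$ coincide, so $u_i^{n+1}=0$. Otherwise $U\ge1$. Write $\mathbb E_n$ for expectation given the process up to time $n$. Lemma 3 gives
$$
\mathbb E_n\,u_i^{n+1}\le\theta\,U\sum_{l\sim i}W_l^n,\qquad
\mathbb E_n\,u_i^{n+1}W_k^{n+1}\le U\Big(2c+\theta\sum_{l\sim k}W_l^n\Big).
$$
Taking expectations,
$$
\gamma_{n+1}\le\theta d^2\lambda_n,\qquad \lambda_{n+1}\le2cd\,\gamma_n+\theta d^2\lambda_n. \tag{9}
$$
Since $\theta d^2=1/(16cd)$, the quantity $\gamma_n+\lambda_n/(4cd)$ is at least halved at each step. So $\gamma_n\le2^{1-n}$. A site outside $\Lambda_n$ keeps its spins from time $n-1$, and therefore $\mathbb P(X_i^n\ne Y_i^n)\le2^{2-n}$ for every site $i$.

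Let $P=K_1K_0K_1$. This is a nonnegative self-adjoint operator on $L^2(\nu)$, and $P^n$ is the transition operator of the first $2n+1$ steps.

Let $f$ be a bounded function of finitely many spins, with $\nu f=0$ and $\|f\|_2=1$. The configuration $Y^{2n+1}$ is independent of $X^0$. By Jensen's inequality for the spectral measure of $f$,
$$
\langle f,Pf\rangle^n\le\langle f,P^nf\rangle=\mathbb E\Big[f(X^0)\big(f(X^{2n+1})-f(Y^{2n+1})\big)\Big]\le C_f\,4^{-n}.
$$
Taking $n$-th roots and letting $n\to\infty$ gives $\|K_0K_1f\|_2^2=\langle f,Pf\rangle\le1/4$.

By density, $\|K_0K_1f\|_2\le\frac12\|f\|_2$ for every $f\in L^2(\nu)$ of mean zero. For such $f$,
$$
\|f\|_2\le2\|f-K_0K_1f\|_2\le2\big(\|f-K_0f\|_2+\|f-K_1f\|_2\big).
$$
The Efron–Stein inequality, applied conditionally, gives $\|f-K_nf\|_2^2\le\sum_{i\in\Lambda_n}\nu|f-E_if|^2$. Squaring the last display proves the lemma. ∎

## 5. Proof of Theorem 1

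Let $\Phi(t)=\operatorname{sgn}(t)|t|^{q/2}$. By concavity of $t^{q/2}$ on $[0,\infty)$,
$$
|\Phi(t)-\Phi(t')|^2\le2^{2-q}|t-t'|^q\qquad(t,t'\in\mathbb R).
$$
Given $f\in L^q(\nu)$, use the intermediate value theorem to choose $b\in\mathbb R$ such that $\psi=\Phi(f-b)$ has mean zero.

The function $E_i\psi$ is the best $L^2$ approximation of $\psi$ by a function that does not depend on $x_i$. Hence
$$
\nu|\psi-E_i\psi|^2\le\nu|\Phi(f-b)-\Phi(E_if-b)|^2\le2^{2-q}\,\nu|f-E_if|^q .
$$
By Lemma 4,
$$
\nu|f-\nu f|^q\le2^q\,\nu|f-b|^q=2^q\operatorname{Var}_\nu\psi\le32\sum_i\nu|f-E_if|^q .
$$
This is (1). Summing (A2) over $i$ gives (2). ∎

## 6. Complements

The proof of Theorem 1 does not depend on this section.

**Tail triviality and uniqueness.** A bounded tail function is fixed by every $E_i$, so it is constant by (1).

Now let $\nu'$ be a second Gibbs measure satisfying the hypotheses of Theorem 1 with the same $A$ and $M$. Then $\bar\nu=(\nu+\nu')/2$ satisfies them too. Since $\nu$ and $\bar\nu$ have the same single-site conditional laws, the bounded density $d\nu/d\bar\nu$ is fixed by every $E_i$. By (1) for $\bar\nu$ it is constant, so $\nu=\nu'$.

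**Finite range.** Section 3.1 of [1] sketches an extension to interactions of range $R$. Let $i\sim j$ now mean $1\le\|i-j\|_1\le R$, and let $d$ be the number of neighbours. Then Theorem 1 holds with $16L$ in place of $32$, where $L=(R+1)^D$, and with a threshold $\delta_{D,R}$.

Lemmas 2 and 3 hold unchanged for any $\theta\le d^{-1/2}$, provided $s=4/\theta^2$ and (3) holds. Split $\mathbb Z^D$ into the $L$ cosets of $(R+1)\mathbb Z^D$, with conditional expectations $K_1,\dots,K_L$. Let one step of the coupling be a sweep through the cosets in the order $1,\dots,L,\dots,1$. Its transition operator is $P=Q^*Q$, where $Q=K_L\cdots K_1$.

Let $B_i$ be the ball of radius $2L$ about $i$ in the interaction graph, and let $C$ denote constants depending only on $D$ and $R$. Condition on the state before a sweep. By Lemma 3, an updated $W_k$ has mean at most $c+1$ times the sum of the means at its neighbours. So throughout the sweep, the weight at each neighbour of $i$ has mean at most $C\sum_{l\in B_i}W_l^n$. Lemma 3, applied at the last update of $i$, gives
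$$
\mathbb E_n\,u_i^{n+1}\le C\theta\sum_{l\in B_i}W_l^n,\qquad \mathbb E_nW_i^{n+1}\le2c+C\theta\sum_{l\in B_i}W_l^n .
$$
Disagreements travel at most one edge per update, so $u_i^{n+1}\le\sum_{j\in B_i}u_j^n$. With the suprema now taken over all sites, (9) becomes
$$
\gamma_{n+1}\le C\theta\lambda_n,\qquad \lambda_{n+1}\le C\gamma_n+C\theta\lambda_n .
$$
Thus $\gamma_n+\theta^{1/2}\lambda_n$ contracts by the factor $2C\theta^{1/2}$. Choose $\theta$ so that this is at most $1/4$.

As before, $\|Qf\|_2\le\frac12\|f\|_2$ for $f$ of mean zero, so $\|f\|_2\le2\sum_{r=1}^L\|f-K_rf\|_2$. Lemma 4 follows with $4L$ in place of $8$, and Section 5 is unchanged.

**The symmetry convention.** Suppose only that the kernels $E_i^x$ are the conditional laws of $\nu$. Compute the joint conditional density of $(x_i,x_j)$ from $E_i^x$, and again from $E_j^x$. Comparing the two gives
$$
V_{ij}(x_i,x_j)-V_{ji}(x_j,x_i)=\alpha_{ij}(x_i)-\alpha_{ji}(x_j)
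$$
for some $C^1$ functions $\alpha_{ij},\alpha_{ji}$. Move $\alpha_{ij}$ from $V_{ij}$ into the one-site potential at $i$. This makes the bond energies symmetric, and it changes neither the kernels nor $\nabla_jV_{ij}$. The potential $\phi$ then depends on the site, which affects no step of the proof.

## References

1. E. Bou Dagher, Y. Qiu, B. Zegarlinski, M. Zhang, *Spectral gap inequalities on nilpotent Lie groups in infinite dimensions*, arXiv:2211.14188.
2. W. Hebisch, B. Zegarlinski, *Coercive inequalities on metric measure spaces*, J. Funct. Anal. 258 (2010).
3. A. Guionnet, B. Zegarlinski, *Lectures on logarithmic Sobolev inequalities*, Séminaire de Probabilités XXXVI, Lecture Notes in Math. 1801 (2003).
4. J. Inglis, I. Papageorgiou, *Logarithmic Sobolev inequalities for infinite dimensional Hörmander type generators on the Heisenberg group*, arXiv:0901.1765; *Log-Sobolev inequalities for infinite-dimensional Gibbs measures with non-quadratic interactions*, arXiv:1401.3219.
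5. T. Konstantopoulos, I. Papageorgiou, *The log-Sobolev inequality for spin systems of higher order interactions*, arXiv:1906.11980.
6. L. Wu, *Poincaré and transportation inequalities for Gibbs measures under the Dobrushin uniqueness condition*, Ann. Probab. 34 (2006); arXiv:math/0611635.
7. J. van den Berg, *A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet*, Comm. Math. Phys. 152 (1993).
8. S. Aida, D. Stroock, *Moment estimates derived from Poincaré and logarithmic Sobolev inequalities*, Math. Res. Lett. 1 (1994).
9. R. L. Dobrushin, E. A. Pechersky, *A criterion of the uniqueness of Gibbsian fields in the non-compact case*, Lecture Notes in Math. 1021 (1983).
10. D. Conache, Yu. Kondratiev, Yu. Kozitsky, T. Pasurek, *Gibbs fields: uniqueness and decay of correlations. Revisiting Dobrushin and Pechersky*, arXiv:1501.00673.
11. J. Matoušek, *On embedding expanders into $\ell_p$ spaces*, Israel J. Math. 102 (1997).
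12. S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
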